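# When is the space of all semistar operations spectral?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finocchiaro and Spirito proved that the semistar operations of finite type on a domain $A$ form a spectral space. We determine exactly when the finite type hypothesis can be removed, for integrally closed, for Noetherian, and for one-dimensional domains. For arbitrary domains, spectrality of the full space forces the integral closure to be a semilocal Prüfer domain with nonzero conductor. We also give an explicit local domain, functorial in $A$, whose spectrum is the space of finite type operations.

## 1. Introduction

Let $A$ be a domain with fraction field $K$. A *module* means a nonzero $A$-submodule of $K$, unless the context says otherwise. A *semistar operation* is a closure operation $F\mapsto F^\star$ on modules with $(zF)^\star=zF^\star$ for $z\in K^\times$. It has *finite type* if each $F^\star$ is the union of the closures of the finitely generated modules in $F$.

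The set $\mathrm{SStar}(A)$ of all semistar operations is ordered by pointwise inclusion. Its Zariski topology has the subbasis
$$\mathcal V(F)=\{\star:1\in F^\star\}.$$
The subspace of finite type operations is $\mathrm{SStar}_f(A)$.

### Previous results

Finocchiaro and Spirito [FS1, Theorem 2.13] proved that $\mathrm{SStar}_f(A)$ is spectral, and asked for a canonical ring having it as spectrum. There are analogues for stable and for eab operations [FFS], for general closure operations [FS2], and for idempotent semirings [JRT], all under finite type hypotheses. Finocchiaro and Yazdonov [FY] prove spectrality without that hypothesis for generalized module systems, which need not be idempotent.

Spectrality of the full space $\mathrm{SStar}(A)$ was studied by Spirito [Sp]. As I recall that paper, it gives a criterion in terms of suprema, essentially Lemma 1 below. It also obtains non-spectral examples from chains of overrings, including Noetherian domains of dimension at least two. I claim no novelty for those facts. I did not have the full text of [Sp], so this comparison is from memory, and no proof below depends on it.

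### New results

Throughout, $D$ is the integral closure of $A$ and $\mathfrak c=(A:D)$ is the conductor. Call $D$ *Zariski-locally a valuation domain* if there are nonzero $s_1,\dots,s_n$ generating the unit ideal of $D$ such that each $D[1/s_k]$ is a valuation domain. Fields count as valuation domains.

Equivalently, $D$ is Prüfer and every localization at a maximal ideal has the form $D[1/s]$. Such a domain has finitely many maximal ideals.

**Theorem A.** *Let $A$ be any domain.*

**(I)** *If $\mathrm{SStar}(A)$ is spectral, then:*

1. *the residue field of every valuation overring is finite over the residue field of its centre on $A$;*
2. *$D$ is Zariski-locally a valuation domain;*
3. *$\mathfrak c\ne0$;*
4. *if every prime of $A$ containing $\mathfrak c$ is maximal, then the $A$-module $D/A$ has finite length.*

**(II)** *If $D$ is Zariski-locally a valuation domain and $D/A$ has finite length, then $\mathrm{SStar}(A)$ is spectral.*

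**Corollary B.**

1. *If $A$ is integrally closed, $\mathrm{SStar}(A)$ is spectral if and only if $A$ is Zariski-locally a valuation domain.*
2. *If $\dim A\le1$, it is spectral if and only if $D$ is a semilocal Prüfer domain and $D/A$ has finite length.*
3. *If $A$ is Noetherian, it is spectral if and only if $A$ is semilocal, $\dim A\le 1$, and $D$ is a finite $A$-module.*

Theorem A leaves one case undecided: conditions (1)–(3) hold and $\dim A/\mathfrak c\ge1$. I do not classify that case. Section 5 shows that both outcomes occur in it, and that the hypothesis in (4) cannot be dropped.

The second theorem strengthens [FS1, Theorem 2.13] for every domain and answers the question about a canonical ring.

**Theorem C.** *There is an explicit functor $R$ from domains with injective homomorphisms to local domains, with a natural homeomorphism*
$$\mathrm{SStar}_f(A)\cong\operatorname{Spec}R(A).$$
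*If $B$ is an overring of $A$, then $R(B)$ is the localization of $R(A)$ at the prime corresponding to $F\mapsto FB$.*

## 2. A test for spectrality

Write $(G:F)=\{z\in K:zF\subseteq G\}$, with $(G:0)=K$. We use two standard facts.

* If $G$ is $\star$-closed and $cF\subseteq G$, then $cF^\star\subseteq G$. In particular $(F^\star:F)=(F^\star:F^\star)$. Also, if $F$ is a module over an overring, so is $F^\star$.
* For any nonempty family of modules $G_i$, the map $F\mapsto\bigcap_i(G_i:(G_i:F))$ is a semistar operation. It sends $F$ to the intersection of all the modules $zG_i$ containing $F$.

Consider the following condition.

> **(U)** For every directed set $\Delta\subseteq\mathrm{SStar}(A)$ and every module $F$, the module $\bigcup_{\delta\in\Delta}F^\delta$ is closed under every member of $\Delta$.

**Lemma 1.** *$\mathrm{SStar}(A)$ is spectral if and only if* (U) *holds.*

*Proof.* For $z\neq0$ we have $z\in F^\star$ if and only if $\star\in\mathcal V(z^{-1}F)$. In particular the space is $T_0$.

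Suppose it is spectral. Open sets are upward closed, so a directed set $\Delta$ is irreducible. The generic point $\star$ of its closure lies in exactly the open sets meeting $\Delta$. Hence $F^\star=\bigcup_\delta F^\delta$ for all $F$. This module is $\star$-closed, and therefore $\delta$-closed for each $\delta\in\Delta$.

Conversely, assume (U), so that directed pointwise unions of semistar operations are semistar operations. Let $\mathcal U$ be an ultrafilter on $\mathrm{SStar}(A)$. The pointwise infima $\bigwedge S$, for $S\in\mathcal U$, form a directed set. Its union $\star$ satisfies
$$\star\in\mathcal V(F)\iff\mathcal V(F)\in\mathcal U.$$
A $T_0$ space with a subbasis for which every ultrafilter admits such a point is spectral [Fi, Corollary 3.3]. ∎

**Lemma 2.** *Assume* (U). *Let $F$ be a module and let $(G_i)$ be a net of modules containing $F$, with $(G_i:F)=(G_i:G_i)$. Put $H=\bigcup_j\bigcap_{i\ge j}G_i$. If $x\in K$ satisfies*
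$$x\,(G_i:H)\subseteq G_i\quad\text{for all }i,$$
*then $x\in H$. In particular, this applies with $F=A$ to any directed family of overrings $G_i$ with union $H$.*

*Proof.* The operations $\delta_j:Y\mapsto\bigcap_{i\ge j}(G_i:(G_i:Y))$ form a directed set. Since $(G_i:(G_i:F))=G_i$, we have $\bigcup_jF^{\delta_j}=H$. The hypothesis gives $x\in H^{\delta_j}$, and $H^{\delta_j}=H$ by (U). ∎

**Lemma 3.** *Assume* (U). *Let $V\neq K$ be a valuation overring with residue map $\pi:V\to L$. Let $1\in X_0\subseteq X_1\subseteq\cdots$ be $\pi(A)$-submodules of $L$ with union $X$. Suppose that, with colons taken in $L$,*
$$(X_i:X_0)=(X_i:X_i),\qquad (X_i:X)=0\qquad\text{for all }i.$$
*Then $X=L$.*

*Proof.* For submodules $Y,Y'$ of $L$ with $1\in Y'$, we have $(\pi^{-1}Y:\pi^{-1}Y')=\pi^{-1}(Y:Y')$. Apply Lemma 2 to $G_i=\pi^{-1}X_i$ and $F=G_0$. Here $(G_i:H)=\ker\pi$, so every $x\in V$ satisfies the hypothesis. Thus $H=V$. ∎

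## 3. Proof of Theorem A(I)

Assume (U). We may suppose that $A$ is not a field.

### Proof of (1)

Let $V\ne K$ be a valuation overring with residue field $L$, and let $\kappa$ be the residue field of its centre on $A$. Suppose $[L:\kappa]=\infty$.

We construct finite-dimensional $\kappa$-spaces $1\in X_0\subsetneq X_1\subsetneq\cdots$ with $(X_i:X_0)=\kappa$ and with union $X\ne L$. Then $(X_i:X)=0$ for dimension reasons, contradicting Lemma 3.

If some $u\in L$ is transcendental over $\kappa$, take
$$X_i=\langle1,u,u^3,u^5,\dots,u^{2i+1}\rangle.$$
If $c$ and $cu$ lie in $X_i$, then $c\in\kappa$. Also $u^2\notin X$.

If $L/\kappa$ is algebraic, choose $u\in L\setminus\kappa$, and then $1,y_0,y_1,\dots$ linearly independent over $\kappa(u)$. Take
$$X_i=\langle1,u,y_0,\dots,y_i\rangle.$$
Let $c\in(X_i:X_0)\subseteq X_i$. The condition $cu\in X_i$ forces the coefficients of the $y_j$ in $c$ to vanish. The condition $cy_0\in X_i$ then forces $c\in\kappa$. Also $uy_0\notin X$.

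### Proof of (2)

Let $M$ be a maximal ideal of $D$, and put $V=D_M$ and $\mathfrak n=MV$.

Suppose $z,z^{-1}\notin V$. Since $V$ is local and integrally closed, $z$ satisfies no polynomial over $V$ with a unit coefficient [Ka, Theorem 67]. So $V[z]/\mathfrak nV[z]$ is a polynomial ring over $V/\mathfrak n$. A valuation overring of $V[z]$ centred on $\mathfrak nV[z]$ contradicts (1). Hence $V$ is a valuation domain.

Direct $S=D\setminus M$ by divisibility, and suppose that $D[1/s]\neq V$ for all $s\in S$. For each $s$ there is then a prime $P_s$ of $D$ with $s\notin P_s$ and $P_s\not\subseteq M$. The ring $W_s=D_{P_s}$ satisfies
$$MW_s=W_s,\qquad V\not\subseteq W_s.$$
Put $F=M$ and $G_s=\mathfrak n\cap W_s$. Then
$$(G_s:M)=(\mathfrak n:MV)\cap(W_s:MW_s)=V\cap W_s\subseteq(G_s:G_s)\subseteq (G_s:M).$$
Every element $m/s_0$ of $\mathfrak n$ belongs to $G_s$ when $s_0$ divides $s$. So Lemma 2 applies with $H=\mathfrak n$.

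Let $c\in(G_s:\mathfrak n)$. Then $cV\subseteq cVW_s=c\,\mathfrak nW_s\subseteq W_s$. If $c\notin\mathfrak n$, we would get $V\subseteq cV\subseteq W_s$, which is false. Thus $c\in G_s$.

Lemma 2 with $x=1$ now gives $1\in\mathfrak n$, a contradiction. So $V=D[1/s]$ for some $s$.

### Proof of (3)

The ring $D$ is the directed union of its module-finite $A$-subalgebras $G_i$. Each is a fractional ideal of $A$, so $\mathfrak c=0$ would imply $(G_i:D)=0$ for all $i$. Lemma 2 would give $D=K$, making $A$ a field.

### Proof of (4)

Let $M_1,\dots,M_n$ be the maximal ideals of $D$, and put $V_k=D_{M_k}$. Every prime of $D$ containing $\mathfrak c$ is maximal, so $D/\mathfrak c\cong\prod_kV_k/\mathfrak cV_k$. By (1), it suffices to prove that each factor has finite length over $V_k$.

Suppose this fails for $V=V_k$, with maximal ideal $\mathfrak n$. Then $\sqrt{\mathfrak cV}=\mathfrak n\ne\mathfrak cV$, and $\mathfrak n$ is not principal. Choose $t\in\mathfrak n\setminus\mathfrak cV$.

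The prime $Q=\bigcap_mt^mV$ lies in $\mathfrak cV$. Any larger prime contains $t$, hence $\mathfrak cV$, and so equals $\mathfrak n$. Thus $V/Q$ is a nondiscrete valuation domain of rank one. Let $v:V\to[0,\infty]$ be the resulting valuation. Its finite values are dense in $[0,\infty)$.

Put $\mathfrak b=D\cap\bigcap_{l\ne k}\mathfrak cV_l$, so that $\mathfrak bV=V$ and $\mathfrak b\cap\mathfrak cV=\mathfrak c$. For real $r>0$, define an ideal of $D$ and an overring of $A$ by
$$I_r=\{x\in\mathfrak b:v(x)>r\},\qquad A_r=A+I_r.$$
We have $I_rV=\{x\in V:v(x)>r\}$. Hence $I_r\subseteq\mathfrak c$ for large $r$, while $I_r\not\subseteq\mathfrak c$ for $r<v(t)$. Checking at each $V_l$ gives
$$aI_r\subseteq I_{r+v(a)}\subseteq aI_r+\mathfrak c\qquad(a\in D,\ v(a)<\infty).\tag{3.1}$$

**Claim.** *There is a real $\rho>0$ such that $A_r\supsetneq A_s$ whenever $0<r<s<\rho$.*

Let $\mu=\inf v(M_k\cap A)$. If $\mu>0$, take $\rho=\min(\mu,1)$. Elements of $A_s$ have value $0$ or value greater than $s$, whereas $I_r$ contains an element with value in $(r,s)$.

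If $\mu=0$, take $\rho=v(t)$ and suppose $A_r=A_s$. Choose $a\in A$ with $0<v(a)\le s-r$. By (3.1), $I_r\subseteq A+I_s\subseteq A+aI_r$. Iterating gives $I_r\subseteq A+a^mI_r=A$ for large $m$. Since $I_r$ is an ideal of $D$, it lies in $\mathfrak c$, a contradiction. This proves the claim.

Choose $0<r_1<r_2<\rho$ and $y\in A_{r_1}\setminus A_{r_2}$. Put $\alpha=\sup\{r:y\in A_r\}$, so $0<\alpha<\rho$. Then
$$y\in A_r\ \text{ for }0<r<\alpha,\qquad y\notin A_\alpha=\bigcup_{r>\alpha}A_r.$$
For $\alpha<s<\rho$ let $G_s=\bigcap_{0<r<s}A_r$. These overrings form a chain with union $A_\alpha$.

Let $c\in(G_s:A_\alpha)$, so $c\in G_s$. If $\alpha+v(c)<s$, then (3.1) gives $A_{\alpha+v(c)}\subseteq G_s\subseteq A_r$ for $\alpha+v(c)<r<s$, contrary to the claim. So $v(c)\ge s-\alpha$. For $0<\varepsilon<\alpha$ it follows that
$$cy\in cA+cI_{\alpha-\varepsilon}\subseteq G_s+I_{s-\varepsilon}\subseteq A_{s-\varepsilon}.$$
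Hence $cy\in G_s$. Lemma 2 gives $y\in A_\alpha$, a contradiction. ∎

## 4. Proof of Theorem A(II)

A finite intersection of valuation rings of $K$ is a semilocal Bézout domain, and its valuation overrings are its localizations at primes [Ka, Theorems 65 and 107]. We write $\mathfrak m_W$ for the maximal ideal of a valuation ring $W$.

**Lemma 4.** *Let $E$ be a semilocal Bézout domain with fraction field $K$. Let $F\subseteq G$ be nonzero $E$-submodules of $K$ with $(G:F)=E$. Then $\mathfrak m_WG\subseteq FW$ for every valuation overring $W$ of $E$. In particular, $GW/FW$ has length at most one over $W$.*

*Proof.* For some maximal ideal $N$ of $E$ we have $E_N\subseteq W$ and $\mathfrak m_W\subseteq NE_N$. So it suffices to prove $NG\subseteq FE_N$.

Suppose $bg\notin FE_N$, with $b\in N$ and $g\in G$. Then $FE_N\subseteq bGE_N$. Choose $b'\in N$ outside all other maximal ideals, and write $bE+b'E=aE$. The inclusion $F\subseteq aG$ holds locally at every maximal ideal. Thus $a^{-1}\in(G:F)=E$, although $a\in N$. This is a contradiction.

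Finally, $GW/FW$ is a vector space over $W/\mathfrak m_W$ whose subspaces form a chain. ∎

Now assume the hypotheses of (II). Let $M_1,\dots,M_n$ be the maximal ideals of $D$, with $V_k=D_{M_k}=D[1/s_k]$. To verify (U), fix a directed set $\Delta$ and a module $F$. Put
$$G_\delta=F^\delta,\quad H=\bigcup_\delta G_\delta,\qquad F'=FD,\quad G'_\delta=(F')^\delta,\quad H'=\bigcup_\delta G'_\delta.$$
We may replace $\Delta$ by a tail $\{\delta\ge\delta_0\}$ whenever convenient. This preserves the unions, and a module closed under an operation is closed under all smaller ones.

### Step 1. Behaviour at each maximal ideal

The rings $E_\delta=(G'_\delta:G'_\delta)=(G'_\delta:F')$ contain $D$ and increase with $\delta$. Put
$$V_{k,\delta}=E_\delta V_k,\qquad W_k=\bigcup_\delta V_{k,\delta},\qquad\mathfrak n_k=\mathfrak m_{W_k}\subseteq V_k.$$
Since $E_\delta=\bigcap_kV_{k,\delta}$, Lemma 4 applies to $F'E_\delta\subseteq G'_\delta$ with $W=V_{k,\delta}$. Note that $G'_\delta V_{k,\delta}=G'_\delta V_k$.

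Call $k$ *stationary* if $V_{k,\delta}=W_k$ for some $\delta$, and *moving* otherwise.

If $k$ is stationary, the increasing modules $G'_\delta V_k/F'W_k$ eventually have length at most one over $W_k$. After passing to a tail,
$$G'_\delta V_k=H'V_k\qquad(k\text{ stationary}).\tag{4.1}$$

If $k$ is moving, the maximal ideal of each $V_{k,\delta}$ contains a unit of $W_k$. Lemma 4 then gives $G'_\delta\subseteq F'W_k$. Therefore
$$H'V_k=F'W_k,\qquad\mathfrak n_kH'\subseteq F'V_k\subseteq G'_\delta V_k\qquad(k\text{ moving}).\tag{4.2}$$

Since $G'_\delta=\bigcap_lG'_\delta V_l$, these statements imply
$$c\in D\cap\bigcap_{l\text{ moving}}\mathfrak n_l\quad\Longrightarrow\quad cH'\subseteq G'_\delta.\tag{4.3}$$

Say that a moving index $l$ is *tied to* $k$ if $V_k\subseteq W_l$. In that case $T=V_kV_l=V_l[1/s_k]$ lies in some $V_{l,\delta}$. Since $l$ is moving, $T\subsetneq V_{l,\delta}$ for large $\delta$.

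For such $\delta$ we have $V_{l,\delta}=E_\delta T=V_{k,\delta}T$. This is the larger of the two overrings $V_{k,\delta}$ and $T$ of $V_k$, so it equals $V_{k,\delta}$. Thus $k$ is moving too, and on a tail
$$W_l=W_k,\quad G'_\delta V_l=G'_\delta V_k,\quad H'V_l=H'V_k\qquad(l\text{ tied to }k).\tag{4.4}$$
If a moving index $l$ is not tied to $k$, then $s_k\in\mathfrak n_l$.

### Step 2. The module $H'$ is closed

Fix $\delta$ and $x\notin H'$. Rescaling $F'$ does not change the rings in Step 1, so we may assume $x=1$. Choose $k$ with $1\notin H'V_k$. It suffices to find $c\notin G'_\delta$ with $cH'\subseteq G'_\delta$, because then $1\notin(H')^\delta$.

If $G'_\delta V_k=H'V_k$, take $c=s_k$. It is a unit of $V_k$, so $c\notin G'_\delta$. The inclusion $cH'\subseteq G'_\delta V_l$ follows from (4.1) for stationary $l$, from (4.4) for $l$ tied to $k$, and from (4.2) for the remaining $l$.

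Otherwise $k$ is moving. By (4.2), $H'V_k$ is a $W_k$-module not containing $1$, so $H'V_k\subseteq\mathfrak n_k\subseteq V_k$. Choose $c\in H'V_k\setminus G'_\delta V_k$. After multiplying by a power of $s_k$, we may assume $c\in s_kD$. Then $c\in\mathfrak n_l$ for every moving $l$, tied to $k$ or not, and (4.3) applies.

### Step 3. The module $H$ is closed

From $\mathfrak cF'\subseteq F\subseteq F'$ we get
$$\mathfrak cG'_\delta\subseteq G_\delta\subseteq G'_\delta,\qquad\mathfrak cH'\subseteq H\subseteq H'.$$
The module $A/\mathfrak c$ embeds in a finite power of $D/A$, so $D/\mathfrak c$ has finite length $\lambda$ over $A$. Finitely generated $D$-submodules of $H'$ are cyclic, so $H'/\mathfrak cH'$ has length at most $\lambda$. On a tail we therefore have
$$H=G_\delta+\mathfrak cH'.\tag{4.5}$$

Call $k$ *rigid* if $W_k=V_k$. On a further tail, for every non-rigid $k$ the ring $V_{k,\delta}$ is a localization of $D$ at a nonmaximal prime. That prime does not contain $\mathfrak c$, so
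$$\mathfrak cG'_\delta V_k=G'_\delta V_k\qquad(k\text{ not rigid}).\tag{4.6}$$

If $k$ is rigid and $l$ is moving, then $l$ is not tied to $k$, so $\mathfrak n_l\cap D\not\subseteq M_k$. The ideal $\mathfrak cV_k\cap D$ is $M_k$-primary or equal to $D$. It is therefore comaximal with $\mathfrak n_l\cap D$. Hence there is $c\in D$ with
$$c\in\mathfrak n_l\ \text{ for all moving }l,\qquad1-c\in\mathfrak cV_k\ \text{ for all rigid }k.$$

Checking locally and using (4.6) gives $(1-c)G'_\delta\subseteq\mathfrak cG'_\delta\subseteq G_\delta$ for every $\delta$. Thus $cG_\delta\subseteq G_\delta$ and $(1-c)H'\subseteq H$. By (4.3), $c\,\mathfrak cH'\subseteq\mathfrak cG'_\delta\subseteq G_\delta$. Now (4.5) gives $cH\subseteq G_\delta$.

Let $x\in H^\delta$. Then $cx\in G_\delta$, and $x\in H'$ by Step 2. Hence
$$x=cx+(1-c)x\in H.$$
This proves (U), and Lemma 1 completes the proof. ∎

## 5. The corollary and the remaining case

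**Proof of Corollary B.** Part 1 is Theorem A with $A=D$.

For part 2, a semilocal Prüfer domain of dimension at most one is Zariski-locally a valuation domain: choose $s_k$ outside $M_k$ and inside all other maximal ideals. Also, when $\dim A\le 1$, condition (3) supplies the hypothesis of (4).

For part 3, let $A$ be Noetherian with $\mathrm{SStar}(A)$ spectral. By (3), $D$ is finite over $A$. By (2), it is a semilocal Noetherian Prüfer domain. So $A$ is semilocal of dimension at most one. Conversely, the stated conditions make $D$ a semilocal principal ideal domain and $D/A$ a module of finite length. ∎

**Example.** Let $L\ne\mathbb Q$ be a number field and $p$ a prime number. Put $Z=\mathbb Z_{(p)}$, $W=L[[t]]$ and $A=Z+tW$. Then
$$\mathrm{SStar}(A)\text{ is spectral}\iff[L:\mathbb Q]=2.$$

Here $D=O+tW$, where $O$ is the integral closure of $Z$ in $L$, a semilocal principal ideal domain. The conductor is $tW$. Conditions (1)–(3) hold for every $L$, and $D/A$ has infinite length.

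*Proof.* Suppose $L=\mathbb Q(u)$ has degree at least three. The modules $X_i=Z+Zp^{-i}u$ have union $X=Z+\mathbb Qu\neq L$. They satisfy $(X_i:X_0)=Z$ and $(X_i:X)=0$. By Lemma 3, (U) fails.

Now let $L$ be quadratic, and let $\pi:W\to L$ be the residue map. Every module $F\ne K$ is, up to a power of $t$, of the form $\pi^{-1}X$ with $X\neq0$. If $F^\delta\ne K$, then $W^\delta$ is an overring of $W$ other than $K$, so $W^\delta=W$.

We show that every directed family $(F^\delta)$ has a largest member, which implies (U). Otherwise we obtain nonzero $Z$-submodules $X_1\subsetneq X_2\subsetneq\cdots$ of $L$ with
$$(X_j:X_i)=(X_j:X_j)\qquad(i\le j).$$
We may assume that they all have the same rank.

If some $X_i$ has rank one or is not finitely generated, then $\mathbb QX_i/X_i$ is a quotient of $\mathbb Z(p^\infty)$. Hence $p^{-1}X_i\subseteq X_{i+1}$, and so $p^{-1}X_{i+1}\subseteq X_{i+1}$. Then $X_{i+1}=\mathbb QX_i$ and the chain stops, a contradiction.

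Otherwise all $X_j$ are lattices. Choose $a$ with $p^aOX_1\subseteq X_1$. Then $p^aOX_j\subseteq X_j$ for all $j$. Write $OX_j=x_jOX_1$ with $x_j\in L$. We get
$$p^ax_j\in(X_j:X_1)=(X_j:X_j)\subseteq O.$$
So the chain lies in the Noetherian $Z$-module $p^{-a}OX_1$, again a contradiction. ∎

## 6. Proof of Theorem C

The use of indeterminates indexed by a subbasis, with valuations attached to specializations, is due to Hochster [Ho]; see also [Sc]. We adapt it to obtain a closed formula. We do not use Hochster's theorem.

### The definition

Let $I=I_K$ be the set of nonempty finite subsets of $K^\times$. Identify $\star\in X=\mathrm{SStar}_f(A)$ with
$$\{S\in I:1\in(SA)^\star\}.$$
This embeds $X$ in the power set $2^I$ as an ordered set. The operation $F\mapsto K$ corresponds to $I$ itself. The sets $\mathcal V_i=\{x\in X:i\in x\}$ form a subbasis of the Zariski topology.

The set $X$ is compact in the product topology of $2^I$. Indeed, given an ultrafilter on $X$, let $F^\star$ consist of those $z$ for which some $S\in I$ with $S\subseteq F$ satisfies $z\in(SA)^\delta$ for almost all $\delta$. One $S$ works for any finite subset of $F^\star$, so $F^\star$ is a module and $\star$ is idempotent. The other axioms and finite type are immediate, and the ultrafilter converges to $\star$.

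For $x\subseteq I$ put $\Omega_x=\mathbb Q(T_i:i\in x)$. Let $w_x$ be the valuation of $\Omega_I$ that assigns to a polynomial its least total degree in the variables $T_i$ with $i\notin x$. Define
$$R(A)=\left\{f\in\Omega_I:\ \begin{array}{l}\text{there are }f_x\in\Omega_x\ (x\in X)\text{ with }f_I=f\text{ and}\\ w_x(f_y-f_x)>0\text{ whenever }x\subseteq y\text{ in }X\end{array}\right\}.$$

Since $w_x$ is trivial on $\Omega_x$, the element $f_x$ is determined by $w_x(f-f_x)>0$. The set $R(A)$ is a ring, and $f\mapsto f_x$ is a homomorphism with prime kernel $\mathfrak p_x$. Put $N(f)=\{x:f_x\ne0\}$. The ring $R(A)$ contains $\mathbb Q$ and every $T_i$, and $N(T_i)=\mathcal V_i$.

Write a nonzero $f\in\Omega_I$ as a quotient of polynomials in variables indexed by a finite set $J$. An element $f_x\in\Omega_x$ with $w_x(f-f_x)>0$ exists in exactly two cases:

* $w_x(f)>0$, and then $f_x=0$;
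* $w_x(f)=0$ and the quotient of the lowest-degree forms lies in $\Omega_{x\cap J}$, and then $f_x$ is that quotient.

So the existence and value of $f_x$ depend only on $x\cap J$. In particular, $f_x$ and $w_x(f_y)$ take finitely many values as $x,y$ vary.

For $f\in R(A)$, the set $N(f)$ is therefore clopen in the product topology. It is also upward closed. If $x\in N(f)$, then $\bigcap_{i\in x}\mathcal V_i\subseteq N(f)$, and by compactness a finite subintersection lies in $N(f)$. Hence $N(f)$ is Zariski open. Together with $N(T_i)=\mathcal V_i$, this shows that $x\mapsto\mathfrak p_x$ is a topological embedding.

### Surjectivity

We need two facts about $f,g\in R(A)$.

**(a)** $N(f+\lambda g)=N(f)\cup N(g)$ for all but finitely many $\lambda\in\mathbb Q$. This holds because there are finitely many pairs $(f_x,g_x)$.

**(b)** If $N(g)\subseteq N(f)$, then $g^m\in fR(A)$ for large $m$. To see this, put $h_x=g_x^m/f_x$ on $N(f)$ and $h_x=0$ elsewhere. For $x\subseteq y$, the inequality $w_x(h_y-h_x)>0$ is immediate unless $y\in N(f)$ and $x\notin N(f)$. In that case $g_x=0$, so $w_x(h_y)\ge m-w_x(f_y)$. This is positive for large $m$, uniformly in $x,y$. Thus $h_I\in R(A)$ and $g^m=fh_I$.

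Let $\mathfrak p$ be a prime of $R(A)$. Consider the sets $N(g)\setminus N(f)$ with $g\notin\mathfrak p$ and $f\in\mathfrak p$, which are closed in the product topology. They are nonempty by (b). They form a filter base by (a) and the identity $N(gg')=N(g)\cap N(g')$. By compactness they have a common point $x$, and $\mathfrak p=\mathfrak p_x$.

Thus $X\cong\operatorname{Spec}R(A)$. The ring is local because the identity operation is the least element of $X$.

### Functoriality

Let $A\subseteq B$ be an extension of domains. The map $\sigma:\mathrm{SStar}_f(B)\to\mathrm{SStar}_f(A)$ of [FS1, Proposition 3.1] is given by $F^{\sigma(\star)}=(FB)^\star\cap K$. In our notation, $\sigma(x)=x\cap I_K$.

This map preserves inclusions and the largest element, and $w_x$ restricts to $w_{\sigma(x)}$. For $f\in R(A)$, the family $(f_{\sigma(x)})_x$ therefore shows that $f\in R(B)$. It also shows that $\mathfrak p_x\cap R(A)=\mathfrak p_{\sigma(x)}$, which is naturality.

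### Localization

Let $B$ be an overring, and let $b\in X$ be the operation $F\mapsto FB$. The map $\sigma$ identifies $\mathrm{SStar}_f(B)$ with $\{x\in X:x\supseteq b\}$ [FS1, Propositions 3.2 and 3.4]. The maximal ideal of $R(B)$ contracts to $\mathfrak p_b$, so $R(A)_{\mathfrak p_b}\subseteq R(B)$.

Conversely, let $f\in R(B)$. Call a pair $x\subseteq y$ in $X$ *good* if $f_x,f_y$ exist and $w_x(f_y-f_x)>0$. Goodness depends on finitely many coordinates, and all pairs with $b\subseteq x$ are good. By compactness there is a finite $b_0\subseteq b$ such that all pairs with $b_0\subseteq x$ are good.

Put $g=\prod_{i\in b_0}T_i\notin\mathfrak p_b$. Set $h_x=g^mf_x$ if $b_0\subseteq x$, and $h_x=0$ otherwise. If $b_0\subseteq y$ but $b_0\not\subseteq x$, then $w_x(h_y)\ge m+w_x(f_y)>0$ for uniformly large $m$. The other compatibility conditions follow from goodness or are trivial. So $g^mf\in R(A)$, and $R(B)=R(A)_{\mathfrak p_b}$. ∎
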